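\documentclass[a4paper,12pt,oneside,leqno]{amsbook}
\usepackage{amsfonts,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}

\newcommand{\term}[1]{\emph{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tors}{Tors}

\title{Periodic chronologies and local systems in Heegaard Floer homology}
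\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Preface}

Heegaard Floer homology was introduced by P.~Ozsv\'ath and Z.~Szab\'o as an invariant of closed three-manifolds and of knots \cite{OS-prop,OS-knot}. R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston extended it to manifolds with boundary \cite{LOT}, replacing homology groups with modules over certain algebras. When the boundary is a torus, the module has a geometric description, found by J.~Hanselman, J.~Rasmussen and L.~Watson \cite{HRW,HRW2}: it is a collection of immersed curves in the punctured torus (see \cite{Han} for a survey). C.~Zibrowius built a similar theory for tangles with four ends, with curves lying in the four-punctured sphere \cite{Zib1}.

In both theories every curve carries a \term{local system}, i.e.\ a finite-dimensional vector space over $\F=\Z/2$ with an automorphism. Local systems are required by the algebraic classification (see also \cite{HKK}), and nontrivial ones appear in abstract complexes \cite{Pop}. However, to our knowledge, in all examples computed from manifolds or tangles the automorphism is a permutation matrix, which can be removed by letting a curve run several times along itself. Manifolds with this property are said to be of \term{loop type}. The notion comes from \cite{HW}, and it covers all manifolds with more than one L-space filling. For tangles, Zibrowius proved in \cite{Zib2} that a nontrivial local system can sit only on a rational curve. These papers leave open whether every manifold with torus boundary is of loop type, and whether a rational curve of a tangle can carry a nontrivial local system.

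We settle both questions. Let $X$ be any invertible matrix over $\F$.
\begin{enumerate}[label=(\arabic*)]
\item There is a hyperbolic knot in an integer homology sphere such that $X$ is a direct summand of a local system in the invariant of its exterior (Theorem~\ref{thm:manifold}). In particular, not every manifold with torus boundary is of loop type.
\item There is a tangle consisting of two arcs in the three-ball such that $X$ is a direct summand of the local system on one of its rational curves (Theorem~\ref{thm:tangle}).
\end{enumerate}
The homology sphere in (1) depends on $X$. The narrower question about knots in $S^3$ is not answered here.

The method has a parallel in K.~Putyra's work on odd Khovanov homology \cite{Put}. He keeps track of the order in which elementary events happen, calling it a \term{chronology}. Independent events span a cube, whose edges are labelled by units of the ground ring. As the cube is contractible, two labellings that differ by a cocycle give isomorphic complexes. In our setting time runs along a circle. Then the cube is replaced by a cubical complex with an essential loop, and the labelling has a holonomy $t$. The events become bigons and rectangles of a Heegaard diagram, and the local system is the action of $t$ on the resulting homology.

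Some other ingredients also have predecessors. Describing the possible orders of events by a region of $\R^n$ with forbidden boxes is usual in the theory of concurrency \cite{FRG}, where a universality theorem was proven by K.~Ziemia\'nski \cite{Zie}. Our correspondence between states and generators is a form of the height function of a dimer configuration \cite{Propp}. Flag complexes appear in a similar role in extreme Khovanov homology \cite{GMS}.

Chapter~\ref{ch:intro} lists the results we quote and translates local systems into Floer homology with twisted coefficients. Chapter~\ref{ch:chron} is elementary: it defines periodic chronologies and shows that their homology is arbitrary. In Chapter~\ref{ch:diag} a chronology is turned into a Heegaard diagram of a thickened surface. The main theorems are proven in Chapter~\ref{ch:main}, and the last chapter discusses what remains open.

\tableofcontents

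\chapter{Curves and twisted coefficients}\label{ch:intro}

This chapter fixes the notation and reduces both questions to the existence of torsion in certain modules over $\Lambda=\F[t,t^{-1}]$. Homology is taken over $\F$, except for homology of surfaces and three-manifolds, which is integral unless stated otherwise.

\section{Basic definitions}

\begin{definition}
A \term{local system} is a $\Lambda$-module of finite dimension over $\F$. Its \term{conjugate} $\bar N$ is obtained from $N$ by replacing $t$ with $t^{-1}$. A \term{permutation system} is a direct sum of modules $\Lambda/(t^n+1)$.
\end{definition}

A curve that runs $n$ times along a primitive curve is identified with the primitive curve carrying $\Lambda/(t^n+1)$. Thus all local systems of a manifold of loop type are permutation systems.

\begin{example}\label{ex:jordan}
If $n=2^am$ with $m$ odd, then $t^n+1=(t^m+1)^{2^a}$ and $t^m+1$ is square-free. Hence every indecomposable summand of a permutation system has the form $\Lambda/(f^{2^a})$ with $f$ irreducible. In particular, $\Lambda/(t+1)^3$ is not a summand of any permutation system.
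\end{example}

Let $(M,\gamma)$ be a balanced sutured manifold in the sense of \cite{Juh1}, with an admissible diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$. Its periodic domains form the group $H_2(M)$. Given a homomorphism $\omega\colon H_2(M)\to\Z$, extend it additively to all domains and count a holomorphic disk with domain $D$ with the weight $t^{\omega(D)}$. This gives a finite free complex $CF(M,\gamma;\Lambda)$ over $\Lambda$, with homology $SFH(M,\gamma;\Lambda)$. Another extension of $\omega$ only rescales the generators by powers of $t$. When $H_2(M)\cong\Z$, we always take for $\omega$ an isomorphism, so that the homology is defined up to conjugation.

As special cases we have $\HF(Y;\Lambda)$ for a closed manifold, and $\HFK(J;\Lambda)$ and $\HFL(L;\Lambda)$ for a knot and a link, the last two given by the exteriors with meridional sutures. We write $\Tors$ for the torsion submodule of a $\Lambda$-module.

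\section{Decompositions and surgeries}

We need two groups of standard results. The first is due to A.~Juh\'asz \cite[Theorems 1.3 and 1.5]{Juh2}, apart from the vanishing statement, which is the adjunction inequality \cite[Theorem 5.1]{OS-knot}. For twisted coefficients see also \cite{GH}.

\begin{theorem}\label{thm:decomp}
Let $(M,\gamma)\rightsquigarrow(M',\gamma')$ be a decomposition of balanced sutured manifolds along a surface $F$ without closed components, such that no component of $\partial F$ lies in $R(\gamma)$. Pull $\omega$ back to $H_2(M')$. Then $SFH(M',\gamma';\Lambda)$ is a direct summand of $SFH(M,\gamma;\Lambda)$.

If $M$ is the exterior of a knot $J$ and $F$ is a Seifert surface of genus $g$, then for a suitable orientation of $J$ this summand is $\HFK(J,g;\Lambda)$, and $\HFK(J,j;\Lambda)=0$ for $j>g$.
\end{theorem}

The second group consists of the large surgery formula \cite[Theorem 4.4]{OS-knot} and the integer surgery triangle \cite[Theorem 9.19]{OS-prop}. For their twisted forms in an arbitrary manifold see \cite[Section 9]{JM}.

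\begin{theorem}\label{thm:surgery}
Let $J$ be a null-homologous knot in a closed manifold $Y$, with a chosen Seifert surface, and let $Y_n$ be the result of $n$-surgery. Twist all coefficients by the intersection number with a fixed curve in $Y\setminus J$. For a $\mathrm{Spin}^c$ structure $\mathfrak s$ on $Y$ put $C=CFK^\infty(Y,J,\mathfrak s;\Lambda)$, and let $\mathfrak s_k$ be the corresponding structures on $Y_n$, where $k\in\Z/n$.
\begin{enumerate}
\item For fixed $k$ and large $n$, the module $\HF(Y_n,\mathfrak s_k;\Lambda)$ is the homology of $C\{\max(i,j-k)=0\}$.
\item For every $n\geqslant1$ there is an exact triangle with the terms
$$
\HF(Y,\mathfrak s;\Lambda),\qquad \bigoplus_{j\equiv k\ (\mathrm{mod}\ n)}\HF(Y_0,\mathfrak s_j;\Lambda),\qquad \HF(Y_n,\mathfrak s_k;\Lambda).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
The weights do not affect the original proofs. In \cite{Juh2} the isomorphism comes from a projection $\Sigma'\to\Sigma$ of Heegaard surfaces, which matches the generators and the counted domains. On periodic domains it induces the map $H_2(M')\to H_2(M)$, so it matches the weights as well. The adjunction inequality is proven with a diagram that has no generators in the gradings concerned. In Theorem~\ref{thm:surgery} one puts the curve on the Heegaard surface and weights a polygon by the intersection of the curve with its $\alpha$-boundary. The surgery changes only the other sets of curves, so the model counts of polygons between those sets stay the same.
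\end{remark}

\section{Manifolds with torus boundary}

The following is the content of the classification and pairing theorems of \cite{HRW} that we use.

\begin{theorem}\label{thm:HRW}
The bordered invariant of a manifold $M$ with torus boundary is represented by a unique finite collection of pairwise non-homotopic primitive curves $c_i$ in the punctured torus, with local systems $W_i$. Let $\lambda$ be a non-separating simple curve with a local system $V$, and let $W$ be the local system of the curve $c_i$ homotopic to $\lambda$ (zero if there is none). Then the homology of the pairing of the two objects has dimension
\begin{equation}\label{eq:pairing}
\dim V\cdot\sum_i i(c_i,\lambda)\dim W_i+2\dim\Hom_\Lambda(W,V),
\end{equation}
where $i(\cdot,\cdot)$ is the minimal intersection number and the two parallel curves are suitably oriented.
\end{theorem}

\begin{proposition}\label{prop:torus}
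Let $M$ be the exterior of a knot in an integer homology sphere, $\lambda$ its Seifert longitude and $Y$ the filling of $M$ along $\lambda$. Then, up to conjugation, the local system $W$ on the curve homotopic to $\lambda$ is $\Tors\HF(Y;\Lambda)$.
\end{proposition}
\begin{proof}
The standard bordered diagram of the solid torus has one generator and one domain contributing to the differential. The generator of $H_2(Y)$ meets the solid torus in a meridian disk, so we may take for $\omega$ the multiplicity of this domain. Tensoring the weighted invariant of the solid torus with a local system $V$ gives the object $(\lambda,V)$. By the pairing theorem with twisted coefficients \cite[Theorem 9.44]{LOT}, the homology of $\widehat{CF}(Y;\Lambda)\otimes_\Lambda V$ has dimension \eqref{eq:pairing}.

Let $r$ be the rank of $\HF(Y;\Lambda)$ and $T$ its torsion. The spaces $T\otimes_\Lambda V$, $\mathrm{Tor}_1^\Lambda(T,V)$ and $\Hom_\Lambda(T,V)$ have equal dimensions, so by the universal coefficient theorem the same homology has dimension
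$$
r\dim V+2\dim\Hom_\Lambda(T,V).
$$
Taking $V=\Lambda/(f)$, with $f$ irreducible and prime to the annihilators of $T$ and $W$, we see that $r$ is the sum in \eqref{eq:pairing}. Hence $\Hom_\Lambda(T,V)$ and $\Hom_\Lambda(W,V)$ have equal dimensions for all $V$. These dimensions for $V=\Lambda/(f^k)$ determine a torsion module.
\end{proof}

\section{Tangles}

Let $T$ be a tangle of two arcs in the three-ball, with ends $1,2,3,4$ placed in this order on the equator. We recall its invariant from \cite{Zib1}. A diagram of $T$ is a closed surface $\Sigma$ with curves $\boldsymbol\alpha$ and $\boldsymbol\beta$, where one of the $\alpha$-curves is the equator. The two components of $\Sigma\setminus\boldsymbol\alpha$ are called the front and the back, and each of the two components of $\Sigma\setminus\boldsymbol\beta$ contains the ends of one arc. Next to the $i$-th end there are basepoints $p_i$ in the front and $q_i$ in the back.

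The four arcs of the equator are the vertices of a quiver, in which arrows $p_i$ and $q_i$ cross the $i$-th end in opposite directions. All the $p_i$ go the same way round the equator, and $p_iq_i=q_ip_i=0$. The \term{peculiar module} of $T$ is a curved complex over this algebra. It counts holomorphic disks, each labelled by the path that records the covered basepoints, and a disk covering both kinds of basepoints contributes zero.

By the classification in \cite{Zib1}, the peculiar module is homotopy equivalent to a sum of modules given by primitive curves with local systems, and this collection $\mathrm{HFT}(T)$ is an invariant of $T$. The module of a curve has one copy of the local system at each intersection with the equator. Each segment of the curve in the front gives two opposite arrows, labelled by complementary paths in the $p_i$, and likewise in the back. The automorphism and its inverse are placed on the arrows of one segment. A simple curve separating two ends from the other two is called \term{rational}.

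\begin{proposition}\label{prop:tangle}
Suppose the arcs of $T$ join $1$ to $2$ and $3$ to $4$. Let $L$ be the two-component link obtained by closing them along the equator, and let $\lambda$ be the rational curve surrounding the equatorial arc from $1$ to $2$. Then, up to conjugation, the total local system on $\lambda$ in $\mathrm{HFT}(T)$ is $\Tors\HFL(L;\Lambda)$.
\end{proposition}
\begin{proof}
As in the untwisted case \cite{Zib1}, the diagram of $T$ with only the basepoints $q_1,q_2,p_3,p_4$ is a diagram of $L$. Its periodic domains are generated by the front minus the component of $\Sigma\setminus\boldsymbol\beta$ containing the ends $3$ and $4$. This domain has multiplicity $1$ at $p_1,p_2$ and $-1$ at $q_3,q_4$. So the diagram is admissible and we may take for $\omega$ the multiplicity at $p_1$.

The boundary of a disk meets the equator in a path, hence the four numbers $n_{p_i}-n_{q_i}$ differ by at most one. Therefore a positive domain avoiding $q_1,q_2,p_3,p_4$ cannot cover both kinds of basepoints. It follows that the twisted complex of $L$ arises from the peculiar module by the substitution
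\begin{equation}
p_1=t,\qquad p_2=q_3=q_4=1,\qquad q_1=q_2=p_3=p_4=0.
\end{equation}
The substitution respects the relations and kills the curvature, so it preserves homotopy equivalences and can be applied to each curve separately.

At most one arrow of each segment survives. If some segment loses both arrows, the complex is a sum of linear zigzags with invertible coefficients. After a change of bases it is defined over $\F$, so its homology is free over $\Lambda$. Suppose now that every segment keeps an arrow. No surviving arrow in the back ends or starts on the arc from $1$ to $2$, and none in the front does so on the arc from $3$ to $4$. Hence the curve avoids these two arcs and, being primitive, it is $\lambda$. If its local system is given by a matrix $X$, the complex is the single map $t+X^{\pm1}$ between free modules. This map is injective, and its cokernel is the local system or its conjugate.
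\end{proof}

\chapter{Periodic chronologies}\label{ch:chron}

Here we describe finitely many clocks, which run independently except for rules saying that one of them must wait for another. The allowed positions of the clocks form a chain complex over $\Lambda$. We show that its homology can be prescribed.

\section{Clocks and rules}

Let $V$ be a finite set, whose elements are called \term{clocks}. A point $x\in\R^V$ lists the times shown by them.

\begin{definition}
A \term{rule} is a quadruple $(v,a;u,b)$, where $u,v\in V$ and $a<b$ are rational numbers, declared to be either \term{open} or \term{closed}. For every $k\in\Z$ it \term{forbids} the quadrant
\begin{align*}
&\{x_v<a+k,\ x_u>b+k\},&&\text{if it is open,}\\
&\{x_v\leqslant a+k,\ x_u\geqslant b+k\},&&\text{if it is closed.}
\end{align*}
The numbers $a$ and $b$ are its \term{thresholds}. Adding the same integer to both does not change the rule.
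\end{definition}

Thus the clock $u$ may not pass $b$ before $v$ passes $a$. Given a finite set of rules, denote by $P\subset\R^V$ the complement of all forbidden open quadrants, and by $A$ the part of $P$ covered by the forbidden closed quadrants.

\begin{definition}
A \term{periodic chronology} is a finite set of clocks and rules such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} all thresholds are distinct modulo $1$, and $b-a\leqslant\frac12$ in each rule,
\item\label{C2} $|x_u-x_v|\leqslant\frac18$ for all $x\in P$ and $u,v\in V$.
\end{enumerate}
Its \term{homology} is $H_*(P,A)$, where $t$ acts as the translation by $(1,\dots,1)$.
\end{definition}

\begin{lemma}\label{lem:box}
Let $B\subset\R^V$ be a product of closed intervals, possibly unbounded. Then $P\cap B$ is empty or has the homology of a point.
\end{lemma}
\begin{proof}
The complement of a forbidden open quadrant is closed under the coordinatewise minimum $\wedge$ and maximum $\vee$. Since $a<b$, it contains all points $d(s)=(s,\dots,s)$. Hence $P$ has the same properties. Fix $y\in P\cap B$. For $x\in P\cap B$ the points
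$$
x\wedge(y\vee d(s))\qquad\text{and}\qquad y\wedge(x\vee d(s))
$$
lie in $P\cap B$. As $s$ grows, the first moves from $x\wedge y$ to $x$ and the second from $x\wedge y$ to $y$. For $x$ in a compact set this happens within a bounded interval of $s$. So every compact subset can be contracted inside $P\cap B$.
\end{proof}

\section{Prescribing the homology}

\begin{theorem}\label{thm:realize}
For every finitely generated $\Lambda$-module $N$ there is a periodic chronology with $H_3(P,A)\cong N$.
\end{theorem}
\begin{proof}
Lift a presentation matrix of $N$ to $\Z[t,t^{-1}]$ and use it to attach $3$-cells to a wedge $S^1\vee S^2\vee\dots\vee S^2$. Replace the result by a homotopy equivalent finite simplicial complex $K$. Its infinite cyclic cover $\tilde K$ has $H_2(\tilde K)\cong N$. Choose a continuous function $h\colon\tilde K\to\R$ which increases by $1$ under the deck transformation. Put $\delta=\frac1{100}$ and $\eta=\delta/4$. After several barycentric subdivisions $\tilde K$ is a flag complex and $h$ varies by less than $\delta$ on each simplex.

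Take two clocks for each vertex of $K$. For a vertex $p$ of $\tilde K$ denote by $u_p$ and $v_p$ the clocks of its image. Introduce the following rules:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} a closed rule $(v_p,\,h(p)-4\delta;\ u_p,\,h(p)+4\delta)$ for every vertex $p$,
\item\label{R2} an open rule $(v_q,\,h(q)-3\delta;\ u_p,\,h(p)+3\delta)$ for every pair of distinct non-adjacent vertices with $0\leqslant h(p)-h(q)\leqslant\frac18$,
\item\label{R3} an open rule $(v,\,j\delta;\ u,\,(j+10)\delta)$ for all clocks $u\neq v$ and all $j\in\Z$.
\end{enumerate}
Up to integer shifts there are finitely many of them. Move each threshold by less than $\eta$, so that all become rational and distinct modulo $1$. Then \ref{C1} holds. If $x_u-x_v>12\delta$, take the least $j$ with $j\delta-\eta>x_v$. Then $(j+10)\delta+\eta<x_u$, so $x$ is forbidden by \ref{R3}. This gives \ref{C2}.

Let $Q_p$ be the closed quadrant given by \ref{R1} for the vertex $p$. The sets $Q_p\cap P$ cover $A$, and we claim that the nerve of this cover is $\tilde K$.

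Suppose $p$ and $q$ are distinct and non-adjacent, with $h(q)\leqslant h(p)$. A point $x\in Q_p\cap Q_q$ satisfies
$$
x_{u_p}>h(p)+4\delta-\eta,\qquad x_{v_q}<h(q)-4\delta+\eta.
$$
If $h(p)-h(q)\leqslant\frac18$, it is forbidden by \ref{R2}. Otherwise $x_{u_p}-x_{v_q}>\frac18$. In both cases $x\notin P$. As $\tilde K$ is flag, the nerve is contained in $\tilde K$.

Conversely, let $\sigma$ be a simplex and $s$ a value of $h$ on it. The vertices of $\sigma$ have distinct images in $K$, so we can define a point $x$ by
$$
x_{u_p}=h(p)+4\delta+\eta,\qquad x_{v_p}=h(p)-4\delta-\eta\qquad\text{for }p\in\sigma,
$$
with all other coordinates equal to $s$. It lies in $Q_p$ for each $p\in\sigma$. Its coordinates differ by less than $9\delta+2\eta=10\delta-2\eta$, so it is not forbidden by \ref{R3}. Suppose it lies in the quadrant given by \ref{R2} for a pair $(p,q)$. The inequality $x_{u_p}>h(p)+3\delta-\eta$ implies that $p\in\sigma$ or $h(p)<s-2\delta$. Similarly, $q\in\sigma$ or $h(q)>s+2\delta$. Since $h(q)\leqslant h(p)$ and $|h-s|<\delta$ on $\sigma$, both vertices belong to $\sigma$, which contradicts their choice. Hence $x\in P$ and the claim follows.

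All the sets involved are subcomplexes of a fine cubical subdivision of $\R^V$. By Lemma~\ref{lem:box}, the set $P$ and all non-empty intersections of the sets $Q_p\cap P$ have the homology of a point. The sequence of the pair and the Mayer--Vietoris spectral sequence give
$$
H_3(P,A)\cong H_2(A)\cong H_2(\tilde K)\cong N.
$$
These isomorphisms are natural, so they commute with $t$.
\end{proof}

\section{Connected chronologies}

Call both clocks and rules \term{wires}, and take a copy of the oriented circle $\R/\Z$ for each wire. For a rule $\mu=(v,a;u,b)$ cut the circles of $\mu$ and $v$ at the point $a$ and reconnect them crosswise. Do the same with the circles of $\mu$ and $u$ at $b$. When this is done for all rules, we get a collection of closed curves, called the \term{wiring}.

\begin{definition}
A periodic chronology is \term{connected} if its wiring is a single curve.
\end{definition}

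\begin{lemma}\label{lem:connected}
Every periodic chronology can be made connected by adding rules, without changing $P$ and $A$.
\end{lemma}
\begin{proof}
Every curve of the wiring contains an interval from the circle of a clock. If there are at least two curves, choose points of such intervals on two different curves. We may assume that their distance in $\R/\Z$ exceeds $\frac18$. Indeed, otherwise take a third point on the circle of a clock, at distance more than $\frac18$ from both. It lies on a different curve than one of them, and we use this pair.

After a small move the two points are $a$ on a clock $v$ and $b$ on a clock $u$, where $a,b$ are rational, different from the old thresholds modulo $1$, and $\frac18<b-a\leqslant\frac12$. Add the open rule $(v,a;u,b)$. By \ref{C2} it forbids no point of $P$. Its circle joins the two curves into one, so the number of curves drops.
\end{proof}

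\section{Events and states}

Choose $\varepsilon<\frac18$ such that $1$ and all thresholds are integer multiples of $4\varepsilon$. Divide $\R$ into \term{cells}: the points of $\varepsilon\Z$ and the open intervals between them. With the product cell structure, $P$ and $A$ are subcomplexes of $\R^V$.

\begin{definition}
An \term{event} is a passage of a clock from one cell to the next. It is an \term{arrival} if it leads from an interval to a point, and a \term{departure} otherwise.
\end{definition}

A rule $\mu=(v,a;u,b)$ has two \term{stations}, the first being a cell of $v$ and the second a cell of $u$. For a closed rule these are the points $a$ and $b$, and for an open rule the intervals $(a-\varepsilon,a)$ and $(b,b+\varepsilon)$. Their integer translates are also called stations. By the choice of $\varepsilon$, each event enters or leaves at most one station.

To every wire we assign a sequence of events, infinite in both directions. For a clock it is the sequence of its own events. For a rule it is:
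\begin{center}
enter the first station, leave it, enter the second station, leave it,
\end{center}
followed by the same four events translated by $1$, and so on. In each sequence arrivals and departures alternate.

\begin{definition}
A \term{state} is a set of events which meets the sequence of every wire in a non-empty proper initial segment.
\end{definition}

\begin{lemma}\label{lem:states}
Assign to a cell of $\R^V$ the set of events which the clocks have already passed. This is a bijection between the cells of $P\setminus A$ and the states. It takes the differential of the cellular complex $C_*(P,A)$ to
\begin{equation}\label{eq:diff}
\partial I=\sum_{e\text{ arrival}}(I\cup e)+\sum_{e\text{ departure}}(I\setminus e),
\end{equation}
where the sums run over those $e$ for which the result is a state different from $I$.
\end{lemma}
\begin{proof}
The conditions imposed by the clocks say exactly that a set of events comes from a cell. A rule imposes two more conditions in each period. The first is that if $u$ has entered the second station, then $v$ has left the first one. For a closed rule this reads $x_u\geqslant b\Rightarrow x_v>a$, and for an open rule $x_u>b\Rightarrow x_v\geqslant a$. So the conditions of the first kind say that the cell lies in $P\setminus A$.

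The second condition is that if $v$ has entered the next copy of the first station, then $u$ has left the second one. Where it fails, we have $x_v-x_u\geqslant 1-(b-a)-2\varepsilon>\frac18$. By \ref{C2} this does not happen in $P$.

Finally, a face of a cell is obtained by moving one clock from an interval to its right end, which adds an arrival, or to its left end, which removes a departure.
\end{proof}

\chapter{The diagram of a chronology}\label{ch:diag}

Fix a connected periodic chronology. We will build a sutured Heegaard diagram with one polygon for each event in a period. Then we will find $C_*(P,A)$ in its Floer complex and identify the sutured manifold.

\section{The construction of the diagram}

In this section events are considered up to integer translations. A \term{gap} of a wire is a pair of consecutive events in its sequence. The gaps of a clock are its cells. A rule has four gaps, two of them at its stations.

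There will be curves $\alpha_i$ and $\beta_i$ for every wire $i$, and one intersection point for every gap. A gap of the wire $i$ lies on $\alpha_i\cap\beta_i$, with one exception: at a station of a rule $\mu$ on a clock $v$, the gap of $v$ lies on $\alpha_v\cap\beta_\mu$ and the gap of $\mu$ lies on $\alpha_\mu\cap\beta_v$.

For an event $e$ of a clock $v$ take a polygon $D_e$ whose corners are the gaps just before and just after $e$, on all wires containing $e$. We call them the \term{earlier} and the \term{later} corners.
\begin{itemize}
\item If $e$ belongs to no rule, $D_e$ is a bigon with sides labelled $\alpha_v$ and $\beta_v$.
\item If $e$ enters or leaves a station of $\mu$, then $D_e$ is a rectangle with sides labelled $\alpha_v,\beta_\mu,\alpha_\mu,\beta_v$ in this cyclic order.
\end{itemize}
Each side joins an earlier corner to a later one. Orient $D_e$ so that, in the usual convention for domains, it goes from the earlier corners to the later ones if $e$ is an arrival, and in the opposite direction if $e$ is a departure.

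Every gap is a corner of exactly two polygons, one of an arrival and one of a departure. It is a later corner of one and an earlier corner of the other, so it is either initial for both or terminal for both. Hence we can place the two polygons as opposite quadrants of a small oriented disk, with their $\alpha$-sides on one line and their $\beta$-sides on the other. Do this at every gap and add a thin strip along the outside of every side. The result is a compact oriented surface $\Sigma$, a regular neighbourhood of the union of the polygons.

The sides with a given label form a simple closed curve, and the gaps are the only intersections of these curves. Apart from the polygons, the regions of the diagram are annular \term{collars} of the components of $\partial\Sigma$. Every side of a polygon borders a collar, so all components of $\Sigma\setminus\boldsymbol\alpha$ and $\Sigma\setminus\boldsymbol\beta$ meet $\partial\Sigma$. Thus the diagram defines a balanced sutured manifold, which we denote by $(M,\gamma)$.

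\begin{example}
For one clock and no rules, $\Sigma$ is an annulus with two isotopic curves and a cyclic chain of bigons between them. Here $M=S^2\times[0,1]$ and $SFH(M,\gamma;\Lambda)=\Lambda/(t+1)$. This agrees with the homology of the pair $(P,A)=(\R,\emptyset)$.
\end{example}

\section{The Floer complex}

\begin{theorem}\label{thm:complex}
The diagram is admissible, $H_2(M)\cong\Z$, and $C_*(P,A)$ is a direct summand of $CF(M,\gamma;\Lambda)$.
\end{theorem}
\begin{proof}
A domain is a sum $\sum n_eD_e$. Around the gap between events $e$ and $e'$ its multiplicities are $n_e,0,n_{e'},0$. So it is periodic if and only if $n_e+n_{e'}=0$ at every gap. As the chronology is connected, the periodic domains are the multiples of
\begin{equation}\label{eq:periodic}
\sum_{e\text{ arrival}}D_e-\sum_{e\text{ departure}}D_e.
\end{equation}
This proves the first two statements. Fix an arrival $e_0$ and take for $\omega$ the multiplicity of $D_{e_0}$.

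A positive domain connecting two generators satisfies $n_e+n_{e'}\leqslant1$ at every gap. Hence it is a disjoint union of polygons, and no stationary coordinate lies on any of them. Its Maslov index is the number of polygons. A single bigon or rectangle has a unique holomorphic representative up to translation \cite{SW}. Therefore the differential counts exactly the single polygons, with the weight $t$ for $D_{e_0}$ and $1$ for the others.

From now on we distinguish an event from its translates. A state $I$ determines a gap on each wire, namely the end of the initial segment. A clock is at a station exactly when the corresponding rule is, so these gaps form a generator $\x(I)$. For an event $e$ let $k_e(I)$ be the largest integer $k$ such that the translate $e+k$ belongs to $I$, and put
\begin{equation}
\Phi(I)=t^{k_{e_0}(I)}\,\x(I).
\end{equation}
Translating $I$ by $1$ multiplies $\Phi(I)$ by $t$. If $\x(I)=\x(I')$, then on each wire $I'$ is a translate of $I$. The shifts agree on wires sharing an event, so they agree everywhere. Hence $\Phi$ is injective, and its image is an $\F$-basis of the $\Lambda$-span of the generators $\x(I)$.

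Suppose all earlier corners of $D_e$ belong to $\x(I)$. Then on each wire containing $e$ the first event outside $I$ is a translate of $e$, necessarily $e'=e+k_e(I)+1$. So $I\cup e'$ is a state, and $\x(I\cup e')$ arises from $\x(I)$ by replacing the earlier corners with the later ones. Conversely, whenever an event can be added to $I$, its earlier corners belong to $\x(I)$. In the same way, later corners correspond to removing an event.

Thus every polygon starting or ending at some $\x(I)$ connects it with another generator of this form, and these generators span a direct summand of the complex. By the choice of orientations, polygons starting at $\x(I)$ correspond to the terms of \eqref{eq:diff}. Among them only $D_{e_0}$ changes $k_{e_0}$, raising it by one, in agreement with its weight. So $\Phi$ is a chain map, and Lemma~\ref{lem:states} ends the proof.
\end{proof}

\begin{remark}
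Events that can be added to a state independently span a cube, and the weights form an edge assignment on it in the sense of \cite{Put}. On a single cube the weights can be removed by rescaling the generators. Globally this is impossible, because a loop of states going once through all events has holonomy $t$.
\end{remark}

\section{The sutured manifold}

\begin{proposition}\label{prop:product}
The manifold $M$ is a product $S\times[0,1]$, where $S$ is a closed connected oriented surface. Each boundary component $S\times\{i\}$ contains one suture, which divides it into surfaces $R_+^i$ and $R_-^i$ of equal genus.
\end{proposition}
\begin{proof}
Let $S$ be the union of the polygons and of the core disks attached along the curves $\alpha_i$ and $\beta_i$. Then $M$ is a regular neighbourhood of $S$. Each side lies on one polygon and one disk. Around a gap we see in cyclic order a polygon, an $\alpha$-disk, the other polygon and a $\beta$-disk. Hence $S$ is a closed connected surface. The domain \eqref{eq:periodic}, capped with the disks, is its fundamental class. So $S$ is orientable and $M\cong S\times[0,1]$.

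Next we count the collars. At each gap the inner boundary of a collar turns from an $\alpha$-side of one polygon to a $\beta$-side of the other. So there are two kinds of collars: those running along $\alpha$-sides of arrivals and $\beta$-sides of departures, and those with the roles exchanged. Follow a collar from earlier corners to later ones. An $\alpha$-side, or a side of a bigon, joins two gaps of the same wire. A $\beta$-side of a rectangle joins a gap of the clock with a gap of the rule. Every station is bounded by one arrival and one departure, so the collar changes the wire exactly once while passing it. Therefore the collars of each kind correspond to the curves of the wiring, and there is one of each kind. So $M$ has two sutures. Being balanced, it has one on each boundary component.

Cutting $\Sigma$ along $\boldsymbol\alpha$ leaves two components: the polygons of arrivals with one collar, and the polygons of departures with the other. After capping with the $\alpha$-disks, the first is homotopy equivalent to the union of these disks and the polygons of arrivals. A bigon is attached to the disks along one side and a rectangle along two, and there is one such rectangle for each station in a period. If there are $m$ rules, the Euler characteristic is $(|V|+m)-2m$. The same count applies to departures and to $\boldsymbol\beta$. So the four surfaces $R_\pm^i$ have equal Euler characteristics, and each has one boundary component.
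\end{proof}

\chapter{Local systems}\label{ch:main}

It remains to pass from the thickened surface to the objects of Chapter~\ref{ch:intro}. We first embed it in $S^3$, which gives a link and a tangle. A surgery then produces the manifold with torus boundary.

\section{Links and tangles}

\begin{lemma}\label{lem:embed}
Let $(M,\gamma)$ be as in Proposition~\ref{prop:product}. There is a decomposition $S^3=H_0\cup M\cup H_1$, in which the $H_i$ are handlebodies that have non-zero sutured Floer homology with respect to the sutures of $M$.
\end{lemma}
\begin{proof}
Identify $S$ with a Heegaard surface of $S^3$, and let $L_i\subset H_1(S;\Q)$ be the Lagrangian subspace killed in $H_i$. The subspace $E_i=H_1(R_+^i;\Q)$ is symplectic and has half the dimension. The graph of an antisymplectic isomorphism $E_i\to E_i^\perp$ is a Lagrangian transverse to $E_i$. Hence the condition $\varphi(L_i)\cap E_i=0$ defines a non-empty Zariski open set of symplectic matrices $\varphi$. The symplectic group is irreducible, its integral points are Zariski dense, and each of them is induced by a diffeomorphism of $S$. Changing the identification, we may thus assume that $L_i\cap E_i=0$ for both $i$.

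Now $H_1(H_i,R_+^i)$ is finite. It is presented by the intersection matrix of a balanced diagram of $H_i$, and the determinant of this matrix is, up to sign, the Euler characteristic of the sutured Floer homology (see \cite{FJR}). So this homology is non-zero.
\end{proof}

\begin{theorem}\label{thm:link}
Every finitely generated $\Lambda$-module $N$ is a direct summand of $\HFL(L;\Lambda)$ for some two-component link $L\subset S^3$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:realize}, Lemma~\ref{lem:connected} and Theorem~\ref{thm:complex} there is a connected chronology such that $N$ is a summand of $SFH(M,\gamma;\Lambda)$. Embed $M$ as in Lemma~\ref{lem:embed} and let $L$ be the union of the two sutures. Both $R_+=R_+^0\cup R_+^1$ and $R_-=R_-^0\cup R_-^1$ have oriented boundary $L$. Decomposing the exterior of $L$ along $R_+$ and then along $R_-$ gives $M\sqcup H_0\sqcup H_1$. The surface $S$ separates the components of $L$, so it generates the second homology of the exterior. By Theorem~\ref{thm:decomp},
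\begin{equation}\label{eq:tensor}
SFH(M,\gamma;\Lambda)\otimes_\F SFH(H_0)\otimes_\F SFH(H_1)
\end{equation}
is a summand of $\HFL(L;\Lambda)$. The last two factors are non-zero vector spaces.
\end{proof}

\begin{theorem}\label{thm:tangle}
For every local system $N$ there is a tangle $T$ of two arcs in the three-ball such that $N$ is a direct summand of the local system on a rational curve of $\mathrm{HFT}(T)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:link} to $N\oplus\bar N$. Remove from $S^3$ a regular neighbourhood of an arc joining the two components of $L$. What remains is a tangle of two arcs in a ball, and for a suitable parametrisation of the boundary its closure in the sense of Proposition~\ref{prop:tangle} is $L$. That proposition gives the result.
\end{proof}

\section{Closed manifolds}

In the exact triangles below one term is very small, and the following lemma shows that it can destroy only a few summands. We write $\F$ for the module $\Lambda/(t+1)$.

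\begin{lemma}\label{lem:stable}
Let $N$ be a local system and $d=\dim N/(t+1)N$. Suppose $\Lambda$-modules $B$, $B'$ and $E$ form an exact triangle, in either cyclic order, where $E$ is $0$ or $\F$. If $N^{m+d}$ is a direct summand of $B$, then $N^m$ is a direct summand of $B'$.
\end{lemma}
\begin{proof}
If $E=0$, then $B\cong B'$. Otherwise exactly one of the two maps adjacent to $E$ is non-zero. Then $B'$ is a cokernel, a kernel or an extension, determined by an element of one of the spaces
$$
\Hom_\Lambda(\F,B),\quad\Hom_\Lambda(B,\F),\quad\Ext^1_\Lambda(\F,B),\quad\Ext^1_\Lambda(B,\F).
$$
With $N$ in place of $B$, each of these spaces has dimension $d$. So the components of our element in $N^{m+d}$ are $m+d$ vectors in a space of dimension $d$. After applying a matrix from $GL_{m+d}(\F)$ to $N^{m+d}$, the last $m$ of them vanish. The corresponding copies of $N$ split off from $B'$.
\end{proof}

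\begin{theorem}\label{thm:closed}
Every local system $N$ is a direct summand of $\HF(Y;\Lambda)$ for some closed oriented three-manifold $Y$ with $H_1(Y)\cong\Z$.
\end{theorem}
\begin{proof}
Replacing $N$ with $N\oplus\bar N$, we may ignore conjugations. Let $d$ be as in Lemma~\ref{lem:stable} and carry out the construction of Theorem~\ref{thm:link} for $N^{1+3d}$.

\smallskip\noindent{\bfseries The knot.}
Remove from $S^3$ two small balls, centred on the two components of $L$. Glue the boundary spheres by an orientation-reversing map which matches the arcs of $R_+$, the arcs of $R_-$ and the parts lying in $M$. We get $Z=S^1\times S^2$, and $L$ becomes a knot $J$. The surfaces $R_\pm$ become Seifert surfaces of $J$, of some genus $g$. Decomposing along both of them, and then along the two product disks coming from the glued sphere, gives again $M\sqcup H_0\sqcup H_1$. Moreover, $S$ generates $H_2(Z)$. By Theorem~\ref{thm:decomp}, the module \eqref{eq:tensor} is a summand of $\HFK(J,g;\Lambda)$, and the groups in higher Alexander gradings vanish.

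The generators $\x(I)$ all represent one $\mathrm{Spin}^c$ structure, because any two states are joined by a path in the connected set $P$, or directly because their difference is the domain $\sum\pm\bigl(k_e(I)-k_e(I')\bigr)D_e$, with the signs of \eqref{eq:periodic}. Choose also one structure with non-zero homology on each $H_i$. Then $N^{1+3d}$ is a summand of
$$
G=\HFK(J,\mathfrak s,g;\Lambda)
$$
for a single structure $\mathfrak s$ on $Z$. The module $E=\HF(Z,\mathfrak s;\Lambda)$ is $\F$ or $0$, as one sees from the genus one diagram.

\smallskip\noindent{\bfseries A large surgery.}
Let $C=CFK^\infty(Z,J,\mathfrak s;\Lambda)$ and consider the short exact sequence
\begin{equation}\label{eq:ses}
0\to C\{i<0,\ j\geqslant g-1\}\to C\{\max(i,j-g+1)\geqslant0\}\to C\{i\geqslant0\}\to0.
\end{equation}
The homology of $C$ at a single position $(i,j)$ is the knot Floer homology in Alexander grading $j-i$. So in the first complex all positions are acyclic except $(-1,g-1)$, where the homology is $G$. Hence its subcomplex $C\{i<0,\ j=g-1\}$ has homology $G$, and the inclusion is a quasi-isomorphism. The map $U$ vanishes on this subcomplex, so the cone of $U$ on the first complex has homology $G\oplus G$.

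On the other two complexes $U$ is onto, so its cones are quasi-isomorphic to its kernels. By Theorem~\ref{thm:surgery}(1), taking cones in \eqref{eq:ses} gives for large $n$ an exact triangle with the terms $G\oplus G$, $\HF(Z_n,\mathfrak s_{g-1};\Lambda)$ and $E$. By Lemma~\ref{lem:stable} the second of them has the summand $N^{1+2d}$.

\smallskip\noindent{\bfseries The unit surgery.}
Theorem~\ref{thm:surgery}(2) for the same $n$, together with Lemma~\ref{lem:stable}, shows that $N^{1+d}$ is a summand of $\bigoplus_j\HF(Z_0,\mathfrak s_j;\Lambda)$. The same two results for $n=1$ show that $N$ is a summand of $\HF(Z_1;\Lambda)$. As $J$ is null-homologous, $H_1(Z_1)\cong\Z$ and $S$ still generates the second homology. So we can take $Y=Z_1$.
\end{proof}

\section{Manifolds that are not of loop type}

\begin{theorem}\label{thm:manifold}
For every local system $N$ there is a hyperbolic knot in an integer homology sphere such that, in the invariant of its exterior, the curve homotopic to the Seifert longitude carries a local system having $N$ as a direct summand.
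\end{theorem}
\begin{proof}
Take $Y$ from Theorem~\ref{thm:closed} for $N\oplus\bar N$. By a theorem of R.~Myers \cite{Myers}, every free homotopy class of loops in a closed orientable three-manifold contains a knot with hyperbolic complement. Choose such a knot generating $H_1(Y)$. Its exterior is an integer homology solid torus, and the null-homologous slope is the meridian of the knot. Filling along a slope that meets this meridian once gives an integer homology sphere. The core of the filling is a hyperbolic knot, and $Y$ is the filling of its exterior along the Seifert longitude. Now use Proposition~\ref{prop:torus}.
\end{proof}

Together with Example~\ref{ex:jordan}, Theorems~\ref{thm:manifold} and~\ref{thm:tangle} for $N=\Lambda/(t+1)^3$ give the following.

\begin{corollary}
There is a hyperbolic integer homology solid torus which is not of loop type. There is a tangle of two arcs in the three-ball whose invariant cannot be represented by curves with trivial local systems, even if non-primitive curves are allowed.
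\end{corollary}

\chapter{Loose ends}

We have shown that no local system can be excluded from either classification. In the case of manifolds, all our local systems sit on the curve parallel to the longitude. This curve meets the meridian once, so a local system $W$ on it contributes $\dim W$ to the dimension of $\HF$ of the ambient homology sphere. Since $\HF(S^3)=\F$, the construction cannot give a knot in the three-sphere. There a nontrivial local system would have to lie on a null-homologous curve, which twisted coefficients do not detect.

\begin{problem}
Is the exterior of every knot in $S^3$ of loop type?
\end{problem}

The second point concerns size. Theorem~\ref{thm:realize} uses two clocks for each vertex of a fine triangulation, so the genus of $S$ is very large even for $N=\Lambda/(t+1)^3$. On the other hand, the homology of a given periodic chronology is computed from a finite complex over $\Lambda$, and a search among small chronologies is possible.

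\begin{problem}
What is the least genus of $S$ for which a periodic chronology has homology that is not a permutation system? Find a tangle with this property that is small enough to be drawn.
\end{problem}

\end{document}
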